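\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ug}{\underline{g}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\title{Higher Width Moonshine by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dawsey and Ono proved that every finite group $G$ has asymptotically regular weak moonshine of every width, and they recovered the multiplicities of irreducible representations from the higher width McKay-Thompson series. We give short, elementary proofs of these theorems. The underlying orthogonality relations for Frobenius $r$-characters come from expanding a determinant and counting its terms. We do not assume the existence of weak moonshine. Instead, we assign to each element of order $N$ the function $J_{|G|/N}(N\tau)$, where $J_m$ is the $m$th Hecke image of $j-744$. Two counting arguments show that these functions are the graded traces of an asymptotically regular $G$-module.
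\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

{\it Monstrous moonshine}, conjectured by Conway and Norton \cite{CN} and proved by Borcherds \cite{Borcherds}, concerns a graded module for the monster group on which every element has a Hauptmodul as its graded trace. The trace of the identity is
\begin{equation}\label{J}
J(\tau)=\sum_{n\geq-1}c(n)q^n:=\frac{\big(1+240\sum_{n\geq1}\sigma_3(n)q^n\big)^3}{q\prod_{k\geq1}(1-q^k)^{24}}-744=q^{-1}+196884q+\cdots,
\end{equation}
where $q:=e^{2\pi i\tau}$ and $\tau\in\mathbb{H}$. This formula shows that the $c(n)$ are non-negative integers, and that they are positive for $n\geq1$.

DeHority, Gonzalez, Vafa, and Van Peski \cite{DGVV} found that all finite groups have such modules once the Hauptmodul condition is dropped. Following \cite{DO}, we say that {\it weak moonshine} for a finite group $G$ is an infinite-dimensional graded $G$-module
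\begin{equation}\label{module}
V_G=\bigoplus_{n\in\{-d\}\cup\Z^+}V_G(n)\qquad(d\in\Z^+)
\end{equation}
whose {\it McKay-Thompson series} $T_g(\tau):=\sum_n\Tr(g|V_G(n))q^n$ are weakly holomorphic modular functions. That is, each $T_g$ is holomorphic on $\mathbb{H}$, invariant under a finite index subgroup of $\SL_2(\Z)$, and meromorphic at the cusps.

These series need not distinguish groups with the same character table. For this reason, Dawsey and Ono \cite{DO} brought in the {\it $r$-characters} of Frobenius \cite{Frob1}, which for $r\leq3$ determine $G$ by a theorem of Hoehnke and Johnson \cite{HJ}. Given a character $\chi$, these are the functions on $G^{(r)}:=G\times\cdots\times G$ ($r$ factors) defined by $\chi^{(1)}:=\chi$ and, for $r\geq2$, by
\begin{equation}\label{recursion}
\chi^{(r)}(g_1,\dots,g_r):=\chi(g_1)\chi^{(r-1)}(g_2,\dots,g_r)-\sum_{\ell=2}^r\chi^{(r-1)}(g_2,\dots,g_1g_\ell,\dots,g_r).
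\end{equation}

Write $\rho_1,\dots,\rho_t$ for the irreducible representations of $G$, with characters $\chi_i$ and degrees $f_i:=\dim\chi_i$. If $\rho_i$ occurs $m_i(n)$ times in $V_G(n)$, then we put $\mathcal{M}_i(\tau):=\sum_n m_i(n)q^n$. The {\it width $r$ McKay-Thompson series} of $\ug\in G^{(r)}$ is
\begin{equation}\label{T}
T(r,\ug;\tau):=\sum_n\sum_{i=1}^t m_i(n)\chi_i^{(r)}(\ug)q^n=\sum_{i=1}^t\chi_i^{(r)}(\ug)\mathcal{M}_i(\tau).
\end{equation}

\begin{defn}
The module $V_G$ affords \textbf{width $s$ weak moonshine} if all of the series (\ref{T}) with $1\leq r\leq s$ are weakly holomorphic modular functions. It is \textbf{asymptotically regular} if, for every $i$,
$$\lim_{n\to\infty}\frac{m_i(n)}{m_1(n)+\cdots+m_t(n)}=\frac{f_i}{f_1+\cdots+f_t}.$$
\end{defn}

Our purpose is to give simple proofs of the following two results, which are Theorems 1.1 and 1.2 of \cite{DO}.

\begin{theorem}[Dawsey-Ono]\label{moonshine}
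Let $G$ be a finite group, and let $s\in\Z^+$. Every weak moonshine module for $G$ affords width $s$ weak moonshine, and $G$ has such a module which is asymptotically regular.
\end{theorem}

\begin{theorem}[Dawsey-Ono]\label{multiplicities}
Let $V_G$ afford width $s$ weak moonshine. Whenever $1\leq r\leq\min(s,f_i)$, we have
$$\mathcal{M}_i(\tau)=\frac{f_i^{\,r-1}}{r!\,|G|^r(f_i-1)\cdots(f_i-r+1)}\sum_{\ug\in G^{(r)}}\overline{\chi_i^{(r)}(\ug)}\,T(r,\ug;\tau).$$
\end{theorem}

The proofs in \cite{DO} have two substantial ingredients, and the rest is linear algebra. We keep the linear algebra and replace the proofs of both ingredients.

The first is the orthogonality of the $r$-characters (Theorem \ref{orthogonality} below). Dawsey and Ono quote Johnson \cite{Johnson} for distinct characters. They compute the norms by expanding over pairs of permutations, summing out the group elements one at a time, and collecting the result with Stirling numbers. We observe instead that $\chi_i^{(r)}$ is a signed sum of pairwise orthogonal functions of equal length. One only has to count them.

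The second is the existence of an asymptotically regular module, which is quoted from \cite{DGVV}. The construction there uses congruences between modular functions, together with coefficient asymptotics obtained from Poincar\'e series and Ingham's Tauberian theorem. Under the definitions above, copies of the regular representation already suffice (see Section \ref{proof11}). However, that module is degenerate, and the definition in \cite{DGVV} excludes it. There $T_g$ must have level exactly $\ord(g)$, and $T_e$ must equal $J_d$, where
\begin{equation}\label{hecke}
J_m(\tau):=\sum_{\substack{ab=m\\0\leq k<b}}J\Big(\frac{a\tau+k}{b}\Big)=q^{-m}+\sum_{n\geq1}\ \sum_{a\mid(m,n)}\frac{m}{a}\,c\Big(\frac{mn}{a^2}\Big)q^n
\end{equation}
is the $m$th normalized Hecke image of $J$, a modular function on $\SL_2(\Z)$ (see \cite[Ch.~VII, \S5]{Serre1}). The next theorem meets these stricter requirements as well.

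\begin{theorem}\label{explicit}
Let $G$ be a finite group, and let $d$ be any positive multiple of $|G|$. There is an asymptotically regular $G$-module of the form (\ref{module}) such that, for every $g\in G$,
$$T_g(\tau)=J_{d/N}(N\tau),\qquad\text{where }N:=\ord(g).$$
The stabilizer of this weakly holomorphic modular function in $\SL_2(\Z)$ is exactly $\Gamma_0(N)$.
\end{theorem}

\begin{rmk}
Theorem \ref{explicit} contains Theorem 1.1 of \cite{DGVV}. The modules constructed for that theorem are asymptotically trivial, and asymptotic regularity is obtained in \cite[\S5]{DGVV} by giving up the condition $T_e=J_d$. Here the two properties hold together.
\end{rmk}

\begin{rmk}
The closest earlier construction we know is in a remark following Theorem 1.1 of \cite{DGVV}, where $G$ permutes the factors of a tensor power of the monster module. For the regular action of $G$, the traces are $J(N\tau)^{|G|/N}$. Aricheta and Beneish \cite[Theorem 1.6]{AB} prove asymptotic regularity for such tensor powers using twisted sectors and Rademacher sums. If $|G|>1$, then this module has a nonzero component in degree $2-|G|$, and so it is not of the form (\ref{module}). Theorem \ref{explicit} replaces the power $J^m$ by $J_m$. For the monster itself, modules with graded dimension $J_m$ are studied in \cite[\S7]{DGO}.
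\end{rmk}

Section \ref{characters} treats the $r$-characters, and Section \ref{proofs} contains the proofs of the three theorems above. Beyond basic character theory, we use only Schur's relations (\ref{schur}) and the textbook facts recorded in (\ref{J}) and (\ref{hecke}). Section \ref{example} illustrates the arguments for $D_4$ and $Q_8$.

\section{Orthogonality of $r$-characters}\label{characters}

Choose bases in which all of the matrices $\rho_i(g)$ are unitary. Schur's relations for their entries (see \cite[\S2.2]{Serre2}) state that
\begin{equation}\label{schur}
\sum_{g\in G}\rho_i(g)_{ba}\,\overline{\rho_j(g)_{b'a'}}=\frac{|G|}{f_i}\,\delta_{ij}\delta_{aa'}\delta_{bb'}.
\end{equation}
From these we deduce Theorem 2.1 of \cite{DO}, including Johnson's case $i\neq j$.

\begin{theorem}\label{orthogonality}
For all $r\geq1$ and $1\leq i,j\leq t$, we have
$$\sum_{\ug\in G^{(r)}}\chi_i^{(r)}(\ug)\overline{\chi_j^{(r)}(\ug)}=\delta_{ij}\cdot r!\,f_i(f_i-1)\cdots(f_i-r+1)\cdot\Big(\frac{|G|}{f_i}\Big)^r.$$
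\end{theorem}

\subsection{A determinant lemma}

The following identity expresses in coordinates the classical fact that $\chi^{(r)}/r!$ is the polarization of the trace on the $r$th exterior power (see \cite{Frob1,Procesi} and \cite[\S3]{BV}). We derive it directly from the recursion.

\begin{lemma}\label{determinant}
If $\rho$ is a matrix representation of degree $f$ with character $\chi$, then
$$\chi^{(r)}(g_1,\dots,g_r)=\sum_{1\leq a_1,\dots,a_r\leq f}\det\Big[\rho(g_\ell)_{a_ka_\ell}\Big]_{1\leq k,\ell\leq r}.$$
\end{lemma}

\begin{proof}
Call the right hand side $D_r$. Since $D_1=\chi$, it suffices to check that $D_r$ satisfies (\ref{recursion}). Expand each determinant along the row $k=1$. The entry in the first column contributes $\chi(g_1)D_{r-1}(g_2,\dots,g_r)$.

For the entry $\rho(g_\ell)_{a_1a_\ell}$ with $\ell\geq2$, move the first column of its minor into the place vacated by column $\ell$, and multiply that column by the entry. The resulting sign is $(-1)^{1+\ell}(-1)^{\ell-2}=-1$. No other column involves $a_1$, so summing over $a_1$ replaces the entries of this one by
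$$\sum_{a_1}\rho(g_1)_{a_ka_1}\rho(g_\ell)_{a_1a_\ell}=\rho(g_1g_\ell)_{a_ka_\ell}\qquad(2\leq k\leq r).$$
Hence the contribution is $-D_{r-1}(g_2,\dots,g_1g_\ell,\dots,g_r)$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{orthogonality}}

By (\ref{schur}), applied in each variable, the functions
$$E_{i,b,a}(\ug):=\rho_i(g_1)_{b_1a_1}\cdots\rho_i(g_r)_{b_ra_r}\qquad\big(1\leq i\leq t,\ \ a,b\in\{1,\dots,f_i\}^r\big)$$
are pairwise orthogonal on $G^{(r)}$, and $\sum_{\ug}|E_{i,b,a}(\ug)|^2=(|G|/f_i)^r$. A determinant in Lemma \ref{determinant} has two equal rows unless $a_1,\dots,a_r$ are distinct. Writing $a\sigma:=(a_{\sigma(1)},\dots,a_{\sigma(r)})$, we therefore have
\begin{equation}\label{expansion}
\chi_i^{(r)}=\sum_{a_1,\dots,a_r\text{ distinct}}\ \sum_{\sigma\in S_r}\sgn(\sigma)\,E_{i,a\sigma,a}.
\end{equation}
This sum has $r!\,f_i(f_i-1)\cdots(f_i-r+1)$ terms, and in particular it is empty if $r>f_i$. No function occurs twice, because $a$ and $a\sigma$ determine $\sigma$. The case $i=j$ is now the Pythagorean theorem. If $i\neq j$, then every term of $\chi_i^{(r)}$ is orthogonal to every term of $\chi_j^{(r)}$.
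\qed

\section{Proofs of Theorems \ref{moonshine}, \ref{multiplicities}, and \ref{explicit}}\label{proofs}

\subsection{Proof of Theorem \ref{moonshine}}\label{proof11}

As in \cite{DO}, ordinary character orthogonality gives $\mathcal{M}_i=|G|^{-1}\sum_{h\in G}\overline{\chi_i(h)}\,T_h$. By (\ref{T}), every $T(r,\ug;\tau)$ is then a linear combination of the finitely many $T_h$. It is therefore a weakly holomorphic modular function on the intersection of their groups. (The same argument applies in any fixed weight.)

For existence, let $V_G(n):=\C[G]^{\oplus c(n)}$. This module has the form (\ref{module}) with $d=1$, and its series are $T_e=|G|J$ and $T_g=0$ for $g\neq e$. It is asymptotically regular because $m_i(n)=c(n)f_i$. To have $T_e=J_d$ and each $T_g$ of exact level $\ord(g)$ as well, use instead the module of Theorem \ref{explicit}, which is constructed in Section \ref{proof13}.
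\qed

\subsection{Proof of Theorem \ref{multiplicities}}

By (\ref{T}) and Theorem \ref{orthogonality}, we have
$$\sum_{\ug\in G^{(r)}}\overline{\chi_i^{(r)}(\ug)}\,T(r,\ug;\tau)=r!\,f_i(f_i-1)\cdots(f_i-r+1)\Big(\frac{|G|}{f_i}\Big)^r\mathcal{M}_i(\tau).$$
The constant on the right is nonzero when $r\leq f_i$, and we divide by it.
\qed

\subsection{Two counting lemmas}

Fix a positive multiple $d$ of $|G|$. For each divisor $a$ of $d$, define a class function on $G$ by
$$\theta_a(g):=\begin{cases}d/a&\text{if }\ord(g)\mid a,\\0&\text{otherwise.}\end{cases}$$
The first lemma will make our multiplicities integers. It is due to Frobenius \cite{Frob2}, and the proof by comparison with a cyclic group follows Dress, Siebeneicher, and Yoshida \cite{DSY}.

\begin{lemma}\label{integral}
For every $k\mid d$, the function $\theta_k$ is a $\Z$-linear combination of characters of $G$.
\end{lemma}

\begin{proof}
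Let $G$ act freely on a set of size $d$, and let $\pi_k$ be the permutation character on its $k$-element subsets. An element $g$ of order $N$ acts on the set with $d/N$ cycles of length $N$. An element $h$ of order $N$ in $C:=\Z/d\Z$ acts on $C$ by translation with the same cycle type. Hence $\pi_k(g)$ is the number of $k$-element subsets of $C$ fixed by $h$.

We count these one $C$-orbit at a time. A subset is a union of cosets of its stabilizer, so the order $a$ of the stabilizer divides $k$. The orbit has $d/a$ members. All of them are fixed by $h$ if $N\mid a$, and none are otherwise. Thus the orbit contributes $\theta_a(g)$. Exactly one orbit has $a=k$, namely the cosets of the subgroup of order $k$. Therefore $\pi_k-\theta_k$ is a sum of functions $\theta_a$ with $a\mid k$ and $a<k$, and the lemma follows by induction on $k$.
\end{proof}

The second lemma will give both positivity and asymptotic regularity.

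\begin{lemma}\label{growth}
If $u$ and $v$ are positive integers with $v\geq4u$, then $c(v)\geq v\,c(u)$.
\end{lemma}

\begin{proof}
Use (\ref{J}) to write $q(J+744)=AB$, where $B:=\prod_{k\geq u+2}(1-q^k)^{-24}$. Both factors have non-negative coefficients. Since $B=1+O(q^{u+2})$, the coefficient of $q^{u+1}$ in $A$ is $c(u)$. Hence $c(v)\geq c(u)P$, where $P$ is the coefficient of $q^{v-u}$ in $B$.

Now $P$ counts the partitions of $v-u$ into parts of size at least $u+2$, each having one of $24$ colors. As $v-u\geq u+2$, there are $24$ with a single part, so $P\geq v$ if $v\leq24$. If $v>24$, then those with two parts of different colors number
$\binom{24}{2}(v-3u-3)\geq276\,(v/4-3)\geq v$.
\end{proof}

\subsection{Proof of Theorem \ref{explicit}}\label{proof13}

Let $g$ have order $N$. In (\ref{hecke}), take $m=d/N$, replace $\tau$ by $N\tau$, and rename $Na$ and $Nn$ as $a$ and $n$. This gives
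\begin{equation}\label{key}
J_{d/N}(N\tau)=q^{-d}+\sum_{n\geq1}\ \sum_{a\mid(d,n)}c\Big(\frac{dn}{a^2}\Big)\theta_a(g)\,q^n.
\end{equation}
We let $V_G(-d)$ be the trivial representation. For $n\geq1$, the coefficient of $q^n$ in (\ref{key}) is $\sum_i m_i(n)\chi_i(g)$, where
$$m_i(n):=\sum_{a\mid(d,n)}c\Big(\frac{dn}{a^2}\Big)\langle\theta_a,\chi_i\rangle,\qquad\langle\theta_a,\chi_i\rangle:=\frac1{|G|}\sum_{g\in G}\theta_a(g)\overline{\chi_i(g)}.$$
These numbers are integers by Lemma \ref{integral}. The term $a=1$ equals $c(dn)\,df_i/|G|$. There are fewer than $\gcd(d,n)$ other terms. In each of them we have $|\langle\theta_a,\chi_i\rangle|\leq df_i/2$, and Lemma \ref{growth} gives $c(dn/a^2)\leq c(dn)/(dn)$. Consequently,
$$m_i(n)=\frac{d\,c(dn)}{|G|}\,f_i\,\big(1+\varepsilon_i(n)\big),\qquad|\varepsilon_i(n)|\leq\frac{|G|\gcd(d,n)}{2dn}\leq\frac{\gcd(d,n)}{2n}.$$
Since $|\varepsilon_i(n)|\leq1/2$, every $m_i(n)$ is positive, and $V_G(n):=\bigoplus_i\rho_i^{\oplus m_i(n)}$ has the required traces. Since $\varepsilon_i(n)\to0$ as $n\to\infty$, the module is asymptotically regular.

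It remains to find the level. Let $\gamma\in\SL_2(\Z)$ have lower left entry $z$, and put $w:=\gcd(N,z)$. The first column of $\left(\begin{smallmatrix}N&0\\0&1\end{smallmatrix}\right)\gamma$ has greatest common divisor $w$, so this matrix lies in $\SL_2(\Z)\left(\begin{smallmatrix}w&b\\0&N/w\end{smallmatrix}\right)$ for some $b\in\Z$. Hence
$$T_g(\gamma\tau)=J_{d/N}\Big(\frac{w^2\tau+wb}{N}\Big),$$
which shows that $T_g$ is meromorphic at every cusp. If $\gamma\in\Gamma_0(N)$, then $w=N$ and the right hand side is $T_g(\tau)$. Otherwise $w<N$, and its leading exponent $-dw^2/N^2$ differs from the leading exponent $-d$ of $T_g$.
\qed

\section{Example: the non-abelian groups of order 8}\label{example}

Let $G$ be $D_4$ or $Q_8$, the pair considered in \cite{DO}. Each group has four linear characters and one irreducible representation $\rho_5$ of degree $2$. With $X:=\rho_5(g)$ and $Y:=\rho_5(h)$, the expansion (\ref{expansion}) reads
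$$\chi_5^{(2)}(g,h)=X_{11}Y_{22}-X_{21}Y_{12}+X_{22}Y_{11}-X_{12}Y_{21}.$$
The four terms are orthogonal, each with squared length $(8/2)^2$, for a total of $64$. Indeed, $\chi_5^{(2)}(g,h)=\pm2$ on the $16$ pairs for which $gh$ is central, and it vanishes on the others.

Now take $d=8$ in Theorem \ref{explicit}. Elements of orders $1$, $2$, and $4$ receive the series $J_8(\tau)$, $J_4(2\tau)$, and $J_2(4\tau)$. For either group, (\ref{key}) gives
$$\mathcal{M}_5(\tau)=\frac{J_8(\tau)-J_4(2\tau)}{4}=2\sum_{n\geq1}c(8n)q^n.$$
The linear characters contribute nothing in width $2$, and so
$$T(2,(g,g);\tau)=4\det\rho_5(g)\sum_{n\geq1}c(8n)q^n.$$
This series has positive coefficients for every $g\in Q_8$, and negative coefficients for the four reflections in $D_4$.

\begin{thebibliography}{99}

\bibitem{AB} V. M. Aricheta and L. Beneish, \emph{Moonshine modules and a question of Griess}, arXiv:1610.01689.

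\bibitem{Borcherds} R. E. Borcherds, \emph{Monstrous moonshine and monstrous Lie superalgebras}, Invent. Math. \textbf{109} (1992), 405--444.

\bibitem{BV} V. M. Buchstaber and A. P. Veselov, \emph{Fricke identities, Frobenius $k$-characters and Markov equation}, arXiv:1912.08705.

\bibitem{CN} J. H. Conway and S. P. Norton, \emph{Monstrous moonshine}, Bull. London Math. Soc. \textbf{11} (1979), 308--339.

\bibitem{DO} M. L. Dawsey and K. Ono, \emph{Higher width moonshine}, arXiv:1807.07210.

\bibitem{DGVV} S. DeHority, X. Gonzalez, N. Vafa, and R. Van Peski, \emph{Moonshine for all finite groups}, Res. Math. Sci. \textbf{5} (2018); arXiv:1707.05249.

\bibitem{DSY} A. W. M. Dress, C. Siebeneicher, and T. Yoshida, \emph{An application of Burnside rings in elementary finite group theory}, Adv. Math. \textbf{91} (1992), 27--44.

\bibitem{DGO} J. F. R. Duncan, M. J. Griffin, and K. Ono, \emph{Moonshine}, Res. Math. Sci. \textbf{2} (2015); arXiv:1411.6571.

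\bibitem{Frob1} G. Frobenius, \emph{\"Uber die Primfactoren der Gruppendeterminante}, Sitzungsber. Preuss. Akad. Wiss. Berlin (1896), 1343--1382.

\bibitem{Frob2} G. Frobenius, \emph{\"Uber einen Fundamentalsatz der Gruppentheorie II}, Sitzungsber. Preuss. Akad. Wiss. Berlin (1907), 428--437.

\bibitem{HJ} H.-J. Hoehnke and K. W. Johnson, \emph{The 1-, 2-, and 3-characters determine a group}, Bull. Amer. Math. Soc. \textbf{27} (1992), 243--245.

\bibitem{Johnson} K. W. Johnson, \emph{On the group determinant}, Math. Proc. Cambridge Philos. Soc. \textbf{109} (1991), 299--311.

\bibitem{Procesi} C. Procesi, \emph{The invariant theory of $n\times n$ matrices}, Adv. Math. \textbf{19} (1976), 306--381.

\bibitem{Serre1} J.-P. Serre, \emph{A Course in Arithmetic}, Grad. Texts in Math. \textbf{7}, Springer, 1973.

\bibitem{Serre2} J.-P. Serre, \emph{Linear Representations of Finite Groups}, Grad. Texts in Math. \textbf{42}, Springer, 1977.

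\end{thebibliography}

\end{document}
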